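\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title[A conformal obstruction for embedded curves]{A Picard-type Theorem for Embedded Curves and a Conformal Obstruction to Embeddings in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a once punctured compact Riemann surface is mapped injectively and holomorphically into $\C^2$, and the coordinate axes cut out two finite, non--proportional divisors, then these are the divisors of algebraic functions. No growth condition is imposed, and the obstruction already appears on compact bordered subdomains. For instance, a surface of positive genus with one small hole has no holomorphic embedding in $\C^2$ which meets each axis once, at prescribed distinct points, although it has one after a change of its complex structure. The proof lowers the growth of an arbitrary injective map by shears, using Wiman--Valiron theory and a Euclidean algorithm.
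\end{abstract}

\maketitle

\section{Introduction}

The Forster--Bell--Narasimhan problem \cite{Fo,BN} asks whether every open Riemann surface embeds properly holomorphically into $\C^2$; see \cite{AF} for a recent account. Topology is no obstacle: once the complex structure may be deformed, embeddings exist by \v Cerne--Forstneri\v c \cite{CF} and Alarc\'on--L\'opez \cite{AL}, and Ritter \cite{Ri} found them in every homotopy class of maps into $(\C^*)^2$. The real question, both here and for embeddings with additional properties, is whether the deformation is ever necessary. It can be avoided in important cases \cite{GS,Wo,FW}. Di Salvo, Ritter and Wold \cite{DRW} constructed continuous families of embeddings, with the aim of recovering the initial complex structure by letting the construction vary over the moduli space.

We show that the deformation can be necessary. The property we prescribe is the intersection of the curve with two crossing lines. By the theorem of Weierstrass, this is no restriction on holomorphic maps. Nor does it restrict the growth of injective ones, since they may be composed with any word in the automorphisms $(xe^{f(y)},y)$ and $(x,ye^{f(x)})$. Injectivity nevertheless forces an algebraic relation. The closest results we know concern self--maps of $\C^2$ preserving the axes. They are due to Peschl, Shiga \cite{Sh} and Nishimura \cite{Ni}, and they assume a constant Jacobian or a component of a special form.

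\medskip

Let $R$ be a compact Riemann surface and $S\subset R$ a finite set. If $f$ is holomorphic and zero free outside small discs around the points of $S$, its \emph{winding divisor} assigns to each point of $S$ the winding number of $f$ around that point. Let $A,B$ be linearly independent divisors of degree zero supported in $S$, and fix a point $e$ in the support of $A$ or $B$.

\begin{thm}\label{main}
Assume that for arbitrarily small unions $U$ of closed discs around the points of $S\setminus\{e\}$ there is an injective holomorphic map
$$
R\setminus(U\cup\{e\})\to(\C^*)^2
$$
whose components are meromorphic at $e$ and have winding divisors $A$ and $B$. Then $A$ and $B$ are the divisors of meromorphic functions $x,y$ on $R$, and the map $(x,y)\colon R\setminus S\to(\C^*)^2$ has no isolated double point.
\end{thm}

For example, $(z^2,z^3-z+1)$ has an isolated double point at $z=\pm1$. Hence there is a disc in $\C$ on which
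$$
z\mapsto\big(z^2e^{f(z)},\,(z^3-z+1)e^{g(z)}\big)
$$
is not injective for any choice of holomorphic functions $f$ and $g$. In positive genus we obtain the following.

\begin{cor}\label{genus}
Let $p\in R$, and let $A_0,B_0$ be non--proportional effective divisors on $R\setminus\{p\}$ of finite degrees $a,b$. Assume that every relatively compact domain in $R\setminus\{p\}$ admits an injective holomorphic map into $\C^2$ whose components have zero divisors $A_0$ and $B_0$ there. Then $A_0\sim ap$ and $B_0\sim bp$. In particular, if $a$ and $b$ are coprime, the genus of $R$ is at most $(a-1)(b-1)/2$.
\end{cor}

\begin{cor}\label{bordered}
Let $R$ have positive genus, and let $p,e_1,e_2\in R$ be distinct. Let $M$ be the complement of a sufficiently small closed disc around $p$.
\begin{enumerate}[label=(\roman*)]
\item There is no injective holomorphic map $M\to\C^2$ whose components have zero divisors $e_1$ and $e_2$.
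\item A branched Galois cover of $M$ with group $(\Z/2)^2$ has no holomorphic embedding in $\C^2$ which is equivariant for a linear action.
\end{enumerate}
Embeddings of both kinds exist for another complex structure on $\overline M$.
\end{cor}

When $R$ is a torus, $M$ itself embeds properly into $\C^2$ \cite{CF,Wo}. Thus these results do not decide the Forster--Bell--Narasimhan problem. We also leave open the case of a single line, and that of maps into $(\C^*)^2$ with essential singularities at all punctures.

\section{The Setup}

Choose disjoint closed coordinate discs around the points of $S$. On each of them write the coordinate as $e^{-\xi}$, with $t=\re\xi\ge-2$. Norms of $1$--forms refer to a fixed conformal metric on $R\setminus S$ which equals $|d\xi|$ on these cylinders. Let $M_r$ be obtained from $R$ by removing the discs $\{t>r\}$ around the points of $S\setminus\{e\}$. At $e$ we set
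$$
E:=\{t\ge0\}\cup\{e\},\qquad \mathcal A:=\{-2\le t\le0\}.
$$
We identify $(\C^*)^2$ with $\C^2/\Z^2$ by $(\eta,\varphi)\mapsto(e^{2\pi i\eta},e^{2\pi i\varphi})$. The winding divisor of $e^{2\pi i\eta}$ is called the divisor of $\eta$. Note that $d\eta$ and $\im\eta$ are single valued.

\begin{df}
A map $F=(\eta,\varphi)$ is \emph{admissible} on a set containing $M_1$ if it is holomorphic and injective on a neighborhood of that set with $e$ removed, $e^{2\pi i\eta}$ and $e^{2\pi i\varphi}$ are meromorphic at $e$, and the divisors of $\eta,\varphi$ form a basis of $\Z A+\Z B$.
\end{df}

Admissibility is preserved by translations and by $GL_2(\Z)$. The hypothesis of Theorem \ref{main} provides admissible maps on every $M_r$.

For a real divisor $D$ of degree zero supported in $S$, put $|D|=\max_{S}|D(\cdot)|$. Let $\psi_D$ be an abelian integral of the third kind with residues $D(\cdot)/2\pi i$ and real periods. On the cylinder at $p\in S$ we have
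$$
d\psi_D/d\xi=iD(p)/2\pi+O(|D|e^{-t}).
$$
If $\eta$ is a component of an admissible map on $M_r$ and has divisor $D$, then
$$
\alpha:=d\eta-d\psi_D
$$
is holomorphic on $M_r$. Its periods are real, and they vanish on the boundary circles. The \emph{size} of $\eta$ on $M_r$ is
$$
|D|+\osc_{M_r}\im(\eta-\psi_D).
$$
By the size, the divisor $D$ and the form $\alpha$ of $F$ we mean those of its first component.

\begin{lem}\label{decay}
If $|\alpha|\le Q$ on $\partial M_r$, then $|\alpha|\le CQe^{t-r}$ on $M_t$ for $0\le t\le r-1$, where $C$ depends only on $R$, the coordinates and the metric.
\end{lem}
\begin{proof}
On a cylinder at $p\ne e$ write $\alpha=\sum_{n\neq0}a_ne^{n\xi}d\xi$, and put $g_p=\sum_{n>0}a_ne^{n\xi}/n$. Then $|g_p|+|dg_p|\le CQe^{t-r}$ for $t\le r-1$. Let $\chi(t)$ vanish near $t=-2$ and equal $1$ for $t\ge-1$. The function $\im(\eta-\psi_D)-\sum_p\chi\im g_p$ extends smoothly to $R$ with Laplacian $O(Qe^{-r})$. Hence its gradient is $O(Qe^{-r})$.
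\end{proof}

Landau's theorem (see \cite{He}) states that a holomorphic function $G$ on the unit disc omitting $0$ and $1$ satisfies $|G'(0)|\le2|G(0)|(|\log|G(0)||+C)$. Apply it to $G=e^{2\pi if}$. If $f$ omits $\Z$ or is constant, we get
\begin{equation}\label{landau}
|f'(0)|\le C(1+|\im f(0)|)
\end{equation}
with $C$ absolute. We will integrate such inequalities as follows. If $|df|\le C(Q+|\im f|)\,ds$ along a path of length $\ell$, then $Q+|\im f|$ changes by a factor at most $e^{C\ell}$, and $f$ changes by at most $e^{C\ell}$ times the initial value of $Q+|\im f|$.

A \emph{sheet} of $\eta$ over a simply connected domain $V\subset\C$ is a holomorphic map $\sigma$ from $V$ into the domain of $F$ with $\eta(\sigma(w))=w$ mod $\Z$. We write $h\colon V\to\C$ for a branch of $\varphi\circ\sigma$. Injectivity enters through the next observation.

\begin{lem}\label{key}
Let $q$ be a holomorphic map from a simply connected domain into the domain of $F$. Choose branches of $\eta\circ q$ and $\varphi\circ q$, and let $j\in\Z$ be such that $\eta\circ q+j$ takes values in $V$. Then $\varphi\circ q-h(\eta\circ q+j)$ omits $\Z$ or is constant. In particular this holds for
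$$
\Delta_j(w):=h(w+j)-h(w).
$$
\end{lem}
\begin{proof}
Where the function is an integer, the maps $q$ and $\sigma(\eta\circ q+j)$ have the same image under $F$, hence the same value. Since $d\eta\ne0$ on $\sigma(V)$, they agree near that point, and the function is constant.
\end{proof}

\section{Lowering the growth by shears}

The main result of this section is Proposition \ref{euclid}. It says that if $\eta$ has one large sheet covering its range, then $F$ can be replaced by a map whose size depends only on the conformal geometry, and not on the size of $\eta$ or $\varphi$. It is proved by iterating Lemma \ref{shear}, whose proof is given in Section \ref{lemmata}.

\subsection{The setup}
Fix $0<c\le1/10$ and $C_0\ge1$. In this section $C,\kappa,N_0$ are constants depending only on $c$ and $C_0$, unless stated otherwise, and $P$ is a large parameter. For $L\ge2$ and $0<a\le1$ let
$$
H_a:=\{z\in\C:\ |\im z|<aL,\ \ |\re z-\tfrac12|<ac(1+|\im z|)\}.
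$$

\begin{df}\label{scaffold}
A \emph{scaffold} consists of numbers $2\le L\le P$ and the following data.
\begin{enumerate}[label=(\roman*)]
\item A domain $\Omega\Subset R\setminus S$ with hyperbolic metric $ds$, a compact set $K\subset\Omega$ containing $M_{r'}\setminus E$ for some $1\le r'\le P$, and a point $q_0\in K$. Every point of $K$ is joined to $q_0$ by a path in $K$ of length at most $C_0\log P$.
\item A multivalued holomorphic function $z_0$ on $\Omega$ with single valued imaginary part, such that $\im z_0(q_0)=0$,
$$
|\im z_0|\le0.3L\ \text{ and }\ |dz_0|\le C_0(1+|\im z_0|)\,ds\ \text{ on }\Omega,
$$
and $|\im z_0|\le\min\{C_0,10^{-3}L\}$ on $\mathcal A$.
\item A holomorphic map $\sigma_0\colon H_1\to R\setminus S$ with $\sigma_0(\frac12)=q_0$.
\end{enumerate}
\end{df}

Put $\Omega_a=\{q\in\Omega:\dist(q,K)<a\}$.

\begin{df}
Let $0.9\le a\le1$, $0\le\delta\le P^{-2}$ and $N\ge\max\{N_0,\sqrt P/L\}$. A map $F=(\eta,\varphi)$ is \emph{carried} by the scaffold, with parameters $(N,a,\delta)$, if $\eta$ has a sheet $\sigma$ over $NH_a$ with $\sigma(N/2)=q_0$, the map $F$ is admissible on $\Omega_a\cup E\cup\sigma(NH_a)$, and, with $z:=\eta/N$,
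$$
|dz-dz_0|\le\delta\,ds\ \text{ on }\Omega_a,\qquad \sigma(Nu)=\sigma_0(\chi(u)),
$$
where $\chi\colon H_a\to H_1$ is holomorphic and $|\chi(u)-u|\le\delta$. With $w_0=N/2$ and $J_0=\lfloor cN/4\rfloor$, the \emph{twist} and the \emph{slope} of $F$ are
$$
T:=1+\max_{1\le j\le J_0}|\im\Delta_j(w_0)|,\qquad \lambda:=\re\Delta_{J_0}(w_0)/J_0 .
$$
\end{df}

By (i) we have $|\im(z-z_0)|\le1/P$ on $\Omega_a$, so $z$ satisfies the bounds in (ii) up to negligible errors.

\begin{prop}\label{euclid}
Assume that every map carried by a scaffold has twist at most $P^{\kappa_1}$, and let $(\eta,\varphi)$ be carried with parameters $(N,1,0)$. There is $\kappa=\kappa(c,C_0,\kappa_1)$ such that the following hold for large $P$.
\begin{enumerate}[label=(\alph*)]
\item There is an admissible map on $M_{r'}$ of size at most $P^\kappa$.
\item There is an admissible map $(\eta,\varphi')$ on $M_{r'}$ such that $\varphi'$ has size at most $NP^\kappa$.
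\end{enumerate}
\end{prop}

\subsection{Proof of Proposition \ref{euclid}}
The following lemma is a division of $\varphi$ by $\eta$ with a small remainder.

\begin{lem}\label{shear}
Let $F$ be carried with parameters $(N,a,\delta)$, let $N^{-1/2}\le\epsilon\le1/100$, and put $Q=CT(L/\epsilon)^\kappa$. There is a $1$--periodic holomorphic function $g$ such that $(\eta,\varphi-g(\eta))$ is admissible on $\Omega_a\cup E\cup\sigma(NH_{a-4\epsilon})$,
\begin{equation}\label{onsheet}
|h(w)-g(w)-\lambda w|\le Q\quad\text{on }NH_{a-4\epsilon},
\end{equation}
and $\zeta:=\varphi-g(\eta)-\lambda\eta$ satisfies
\begin{equation}\label{offsheet}
|d\zeta|\le C\,\frac{Q+|\im\zeta|}{a-\dist(\cdot,K)}\,ds\quad\text{on }\Omega_a .
\end{equation}
\end{lem}

\begin{proof}[Proof of Proposition \ref{euclid}]
Let $F$ be any carried map. Subtracting an integer multiple of $\eta$ from $\varphi$, we may assume that $|\lambda|\le1/2$. Put $N'=|\lambda|N$, and let $\zeta_\sigma(w)=h(w)-g(w)-\lambda w$. We integrate \eqref{offsheet} from $q_0$, first in $K$ and then along a shortest geodesic. This gives $\kappa_2\ge1$ such that
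\begin{equation}\label{bounds}
\sup_{NH_{a-4\epsilon}}|\zeta_\sigma|+\sup_{\Omega_{a-4\epsilon}}\big(|\im\zeta|+|d\zeta|/ds\big)\le(P/\epsilon)^{\kappa_2}.
\end{equation}

First take $\epsilon=1/100$. Then $\varphi'=\varphi-g(\eta)=\lambda\eta+\zeta$ satisfies $|\im\varphi'|\le Q':=N'L+(100P)^{\kappa_2}$ on $K$. Comparing the means of $\im\varphi'$ over the circles $t=0$ and $t=-1$ shows that its divisor $D'$ is $O(Q')$. Hence $\im(\varphi'-\psi_{D'})$ has oscillation $O(r'Q')$ on $M_{r'}\setminus E$, and also on $M_{r'}$ by the maximum principle. So $\varphi'$ has size at most $(N'+1)P^\kappa$. This proves (b). It also proves (a), by exchanging the components, as soon as some carried map has $N'<P^{8\kappa_2}$.

Suppose then that $N'\ge P^{8\kappa_2}$, and take $\epsilon=(N')^{-1/(8\kappa_2)}\le1/P$. The right side of \eqref{bounds} is at most $(N')^{1/4}\le\epsilon^6N'$. With the sign of $\lambda$, put
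$$
\eta':=\pm\big(\varphi-g(\eta)-\zeta_\sigma(w_0)\big),\qquad F':=(\eta',\eta).
$$
Then $z'=\eta'/N'$ satisfies $|dz'-dz|\le\epsilon^3ds$ on $\Omega_{a-4\epsilon}$. On the sheet, $z'$ is given by
$$
u\mapsto u\pm\big(\zeta_\sigma(Nu)-\zeta_\sigma(w_0)\big)/N',\qquad u\in H_{a-4\epsilon}.
$$
This map fixes $1/2$ and is within $\epsilon^3$ of the identity, so by Rouch\'e's theorem it has a holomorphic inverse on $H_{a-5\epsilon}$. Thus $F'$ is carried with parameters $(N',a-5\epsilon,\delta+\epsilon^3)$, provided these are in the permitted range.

We start from $(N,1,0)$ and repeat this step. Since $N'\le N/2$, the numbers $\epsilon$ increase at least geometrically, and none exceeds $1/P$. Their sum is therefore $O(1/P)$, however many steps there are, and the parameters stay in range. After finitely many steps we reach $N'<P^{8\kappa_2}$.
\end{proof}

\subsection{Lemmata: periodic approximation and the proof of Lemma \ref{shear}}\label{lemmata}

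\begin{lem}\label{periodic}
Let $f$ be holomorphic on $NH_b$, where $\frac12\le b\le1$ and $N\ge N_0$. Assume that $|f(w+1)-f(w)|\le\beta$ whenever $w,w+1\in NH_b$. Then there is a $1$--periodic holomorphic $g$ on $\{|\im w|<bLN\}$ with $|f-g|\le C\beta LN$ on $NH_b$.
\end{lem}
\begin{proof}
Take a smooth $\chi\ge0$ supported in $(-1,1)$ whose integer translates sum to $1$, and put
$$
g_1(w)=\sum_{n\in\Z}\chi(\re w+n-N/2)f(w+n).
$$
This function is periodic and $\bar\partial g_1=O(\beta)$. Each point of $NH_b$ is $O(LN)$ horizontal unit steps from the axis $\re w=N/2$, so $|f-g_1|\le C\beta LN$. Subtract from $g_1$ the Cauchy transform of $\bar\partial g_1$ on the cylinder $\{|\im w|<bLN\}/\Z$, with kernel $\cot\pi(w-w')$. This transform is $O(\beta LN)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{shear}]
\emph{Step 1: the sheet.} Put $J=\lfloor c\epsilon N/2\rfloor\ge1$. For $0\le j\le J$ the function $\Delta_j$ is defined on $NH_{a-\epsilon}$. In the hyperbolic metric of $H_{a-\epsilon}$, every point of $H_{a-2\epsilon}$ is within $C\log(L/\epsilon)$ of $1/2$: follow the axis to half the height of the point, and then a straight segment. By Lemma \ref{key} and \eqref{landau},
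$$
|\Delta_j-\Delta_j(w_0)|\le Q_1:=CT(L/\epsilon)^\kappa\quad\text{on }NH_{a-2\epsilon}.
$$
The average $\tilde h(w)=J^{-1}\sum_{j=0}^{J-1}(h(w+j)-\Delta_j(w_0))$ is within $Q_1$ of $h$. With $\lambda'=\re\Delta_J(w_0)/J$ it satisfies
$$
\tilde h(w+1)-\tilde h(w)=\Delta_J(w)/J=\lambda'+O(Q_1/J).
$$
Lemma \ref{periodic} gives a periodic $g$ with $|h-g-\lambda'w|\le CQ_1L/\epsilon$. Evaluating at $w_0$ and $w_0+J_0$ shows that $|\lambda-\lambda'|N\le CQ_1L/\epsilon$. Hence \eqref{onsheet} holds on $NH_{a-2\epsilon}$, with larger $C$ and $\kappa$.

\medskip
\emph{Step 2: the rest of the curve.} Let $q$ map the unit disc holomorphically into the domain of $F$. Suppose that for some $j\in\Z$ the function $w=\eta\circ q+j$ takes values in the set where \eqref{onsheet} holds. Since $g$ is periodic,
$$
\varphi\circ q-h(w)=\zeta\circ q-\big(h(w)-g(w)-\lambda w\big)-\lambda j .
$$
Now Lemma \ref{key}, \eqref{landau} and Cauchy's estimate give
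\begin{equation}\label{barrier}
|(\zeta\circ q)'(0)|\le C\big(Q+|\im\zeta(q(0))|\big).
\end{equation}
We use this with $j$ chosen so that $w(0)$ is within $1$ of the axis. By Definition \ref{scaffold}(ii), it applies to the hyperbolic disc about any point of $\Omega_a$ whose radius is a small fixed multiple of $a-\dist(\cdot,K)$. So \eqref{onsheet} implies \eqref{offsheet}. In particular $|\im\zeta|\le QP^\kappa$ on $\mathcal A$.

\medskip
\emph{Step 3: the point $e$.} The shear $(\eta,\varphi)\mapsto(\eta,\varphi-g(\eta))$ is injective and preserves winding numbers. It remains to make $g(\eta)$ holomorphic on $E$. Let $W$ be the order of $e^{2\pi i\eta}$ at $e$. If $W=0$, then $|\im z|<L/3$ on $E$ by the maximum principle, and we are done. We assume $W>0$, the other case being symmetric. Write $g=\sum g_ne^{2\pi inw}$. We will show that the terms with $n<0$ may be discarded.

For $t\ge-2$ write $\eta=iW\xi/2\pi+b$, with $b$ holomorphic also at $e$. The bound on $\mathcal A$ gives $|\im b|\le LN/100$ for $t\ge-2$, and so $|db/d\xi|\le LNe^{-t}/100$ for $t\ge0$. Put $t_*=2\pi LN/W$. Then $|\im z-Lt/t_*|\le L/100$, and $|db/d\xi|\le W/100$ for $t\ge t_*/3$. Hence $\eta$ is univalent in $\xi$ on that half plane. It defines a $W$--periodic sheet $\sigma_e$ over $\{\im w>LN/2\}$, on which $\varphi$ is a real multiple of $w$ plus a $W$--periodic function that is bounded as $\im w\to+\infty$.

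Let $V$ be the component of $\{t>-2,\ \im z<(a-2\epsilon)L\}$ containing the circle $t=-1$. On $V$ we also have $\im z\ge-C_0-1$, by the minimum principle. By the Schwarz lemma, on a hyperbolic disc of small fixed radius in $V$, the function $z$ varies by a small fraction of both $1+|\im z|$ and $(a-2\epsilon)L-\im z$. So \eqref{barrier} applies to these discs.

The domain $V$ contains the cylinder $\{-2<t<0.7t_*\}$ and the image under $\sigma_e$ of the strip $\{LN/2<\im w<(a-2\epsilon)LN\}$. Put $Y=(a-3\epsilon)LN$. Each point $\sigma_e(w)$ with $0.6LN\le\im w\le Y$ is then within hyperbolic distance $C\log(LN/\epsilon)$ of the circle $t=-1$. At such points
$$
|\im\zeta|\le Q_2:=Q(PLN/\epsilon)^\kappa .
$$
The average $W^{-1}\sum_{j=0}^{W-1}\zeta(\sigma_e(w+j))$ has the form $\mu w+b_1(w)-g(w)$, where $\mu$ is real and $b_1$ is a power series in $e^{2\pi iw}$. Its imaginary part is at most $Q_2$ in modulus, so its derivative is $O(Q_2)$ on the line $\im w=Y-1$. Hence $|g_{-n}|\le CQ_2e^{-2\pi n(Y-1)}$ for $n\ge1$. For $\im w\le Y-\epsilon LN$ this gives
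$$
\Big|\sum_{n<0}g_ne^{2\pi inw}\Big|\le CQ_2e^{-2\pi\epsilon LN}\le Q,
$$
because $\epsilon LN\ge\sqrt{LN}$ and $P\le(LN)^2$. Replace $g$ by $\sum_{n\ge0}g_ne^{2\pi inw}$ and $Q$ by $2Q$. Then \eqref{onsheet} holds on $NH_{a-4\epsilon}$, Step 2 gives \eqref{offsheet}, and $g(\eta)$ is holomorphic on $E$.
\end{proof}

\section{Wiman--Valiron Theory and Large Divisors}

We now construct scaffolds and bound their twist. The function $\eta$ can be large for two reasons: the form $\alpha$ grows, or the divisor $D$ is large. In the first case we use the idea of Wiman and Valiron (see \cite{Ha}) that a holomorphic function resembles an exponential near a point of maximum modulus.

\begin{prop}\label{fast}
There are constants $\kappa,C,r_1$ with the following property. If $r\ge r_1$ and $F$ is admissible on $M_r$, of size $s$, then one of the following holds.
\begin{enumerate}[label=(\roman*)]
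\item $|\alpha|\le C|D|e^{-r/4}$ on $M_{r/4}$.
\item $s\ge e^{r/3}$, and for some $P\ge r$ and some $r'$ with $r-Cr/P\le r'\le r$ there is an admissible map on $M_{r'}$ of size $s'\le P^\kappa\le\sqrt s$.
\end{enumerate}
\end{prop}

\begin{proof}
We will fix, in this order, a small absolute constant $\theta$, a large constant $l$, a large exponent $k$, and $r_1$. Put $\rho=e^{-l}$ and $\tau_1=\log(\theta^3\rho)$.

\medskip
\emph{Step 1: an exponential piece.} On the cylinders at $S\setminus\{e\}$ write $\alpha=f\,d\xi$, and let $m$ be the maximum of $|f|e^{-t/2}(r-t)^k$ over $0\le t\le r$. Lemma \ref{decay}, applied on $M_{r-1}$, gives
\begin{equation}\label{inside}
|\alpha|\le Cme^{t-r/2}\quad\text{on }M_t,\quad 0\le t\le r-2.
\end{equation}
If $m\le|D|$ we get (i), so assume $m>|D|$. Let the maximum be attained at $\xi_0$, and put $t_0=\re\xi_0$ and $d=r-t_0$. By \eqref{inside}, $d$ is bounded in terms of $k$. Set
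$$
\nu=\tfrac12+k/d,\qquad N=|f(\xi_0)|/\nu,\qquad P=2r\nu .
$$
Then $\nu d$ is bounded as well, so for large $r$
\begin{equation}\label{bigN}
N=me^{t_0/2}d^{-k}\nu^{-1}\ge2m\,e^{r/3}P^{k-1}.
\end{equation}
In particular $|d\psi_D|\le Cm$ is negligible compared with $N/r$.

By maximality, $e^{-\tau}f(\xi_0+\tau/\nu)/f(\xi_0)$ has modulus at most $1+O(k^{-1/2})$ for $|\tau|\le k^{1/4}$. It equals $1$ at the origin, so by the Schwarz lemma it tends to $1$ on compact sets as $k\to\infty$. Integrate, shift $\tau$ by an imaginary constant of modulus at most $\pi$, and add a constant to $\eta$. Then $z_0:=\eta/N$ is as close as we like to $e^\tau$ on $\{|\tau|\le10l\}$. After a change of parameter close to the identity, we obtain a holomorphic map $\omega$ from $\{|\tau|<9l\}$ into this cylinder such that
$$
z_0(\omega(\tau))=e^\tau .
$$
It follows that $s\ge N/2\ge e^{r/3}P^{k-1}$.

\medskip
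\emph{Step 2: the scaffold.} Let $r'=t_0+(\tau_1+1)/\nu$, so that $r-r'\le Cr/P$. Let $\Omega'$ be the interior of $M_{r'+1/\nu}$ with the disc $\{t\ge1\}$ at $e$ removed. For $0\le t\le t_0$, maximality gives $|f|\le N\nu(1+\nu(t_0-t)/k)^{-k}$. Hence, for large $k$,
$$
\int_0^{r'+1/\nu}\max_{\re\xi=t}|f|\,dt\le N\int_{-\tau_1-2}^\infty(1+x/k)^{-k}dx\le10\,\theta^3\rho N .
$$
Join $\omega(\tau_1)$ to any point of $\Omega'$ by a radial segment, a path of bounded length in $M_0$, and another radial segment. By the last estimate and \eqref{inside}, the branch of $z_0$ starting from $e^{\tau_1}$ satisfies
\begin{equation}\label{small}
|z_0|\le25\,\theta^3\rho\quad\text{along these paths.}
\end{equation}
In particular $|\im z_0|\le25\theta^3\rho$ on $\Omega'$. On the cylinders at $S\setminus\{e\}$, the hyperbolic metric of $\Omega'$ is at most an absolute multiple of $|d\xi|/\min\{t+2,\,r'+1/\nu-t\}$. So the paths that end in $M_{r'}\setminus E$ have length in $\Omega'$ at most an absolute multiple of $\log P$.

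Let $\Sigma=\{-2l<\re\tau<\log0.55,\ |\im\tau|<l\}$, and let $\Sigma^+\supset\overline\Sigma$ be a slightly larger rectangle on which $|e^\tau|<0.6$. Put
$$
\Omega=\Omega'\cup\omega(\Sigma^+),\qquad K=\overline{M_{r'}\setminus E}\cup\omega(\overline\Sigma),\qquad \sigma_0=\omega\circ\log .
$$
This is a scaffold with $L=2$, $c=1/10$ and an absolute $C_0$; the bound on $dz_0$ follows from the Schwarz lemma. It carries $F$ with parameters $(N,1,0)$.

We claim that for an absolute $\kappa_1$ and large $P$, every map carried by it has twist $T\le P^{\kappa_1}$. Proposition \ref{euclid}(a) then gives an absolute exponent $\kappa$, and (ii) follows if $k\ge2\kappa+1$.

\medskip
\emph{Step 3: a large twist makes the exponential piece almost affine.} Suppose that the claim fails along a sequence with $P\to\infty$. From now on $N,\eta,\varphi,z$ refer to the carried maps, so $N\to\infty$. Apply Lemma \ref{shear} with $\epsilon=1/100$, so that $Q\le CT$, and replace $\varphi$ by $\varphi-g(\eta)$. We have $z\circ\omega\to e^\tau$. By \eqref{onsheet} and \eqref{offsheet}, a subsequence of $\zeta/T$ converges, both over $H_{0.8}$ and over $\Sigma$, to a holomorphic function $G$. We regard it as a multivalued function of $z=e^\tau$.

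We may assume that the index $j$ realizing the twist satisfies $j/N\to s_0$. Then $|\im(G(\frac12+s_0)-G(\frac12))|=1$, so $\im G'\not\equiv0$. Suppose $\im G'$ had a zero in $\Sigma$. It would change sign there, and so would $\im(G(z+s_1)-G(z))$ on a small disc, for small $s_1>0$. This function is the limit of $\im\Delta_j/T$ on a local sheet, with $j/N\to s_1$. Thus $\im\Delta_j$ would have zeros in a fixed compact part of the disc. By \eqref{landau} it would be locally bounded, and the limit would vanish identically. This is a contradiction. Changing the sign of $\varphi$ if necessary, we therefore have $\im G'>0$ on $\Sigma$.

The rectangle $\Sigma'=\{\tau_1\le\re\tau\le\log2\rho,\ |\im\tau|\le2\pi\}$ has small hyperbolic diameter in $\Sigma$ when $l$ is large. By the Schwarz--Pick lemma, $|G'-\mu|\le\theta^3\im\mu$ on $\Sigma'$ for some $\mu$. Hence $G=G_0+\mu z+O(\theta^3\rho\im\mu)$ there, with $G_0$ constant. Put
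$$
Z:=\frac{\zeta/T-G_0-z\re\mu}{\im\mu}=\frac{\varphi-\tilde\lambda\eta}{\tilde T}+\mathrm{const},\qquad \tilde\lambda\in\R,\quad\tilde T=T\im\mu .
$$
Far out in the sequence we have, with an absolute implied constant,
\begin{equation}\label{affine}
(z,Z)\circ\omega=(e^\tau,ie^\tau)+O(\theta^3\rho)\quad\text{on }\Sigma' .
\end{equation}

\medskip
\emph{Step 4: this piece surrounds $\mathcal A$.} Take one of the paths in \eqref{small} ending in $\mathcal A$. On the discs of radius $1/2$ about its points, in the hyperbolic metric of $\Omega'$, the Schwarz lemma gives $|z|\le\theta^2\rho$. Let $j=\pm\lfloor\theta\rho N\rfloor$. Then $\eta+j$ stays in the disc of radius $\theta\rho N/2$ about $j$, over which $\omega(\Sigma')$ provides a sheet. The function of Lemma \ref{key} for this sheet has imaginary part
$$
\tilde T\big(\im Z\mp\theta\rho+O(\theta^2\rho)\big).
$$
At the initial point $\omega(\tau_1)$ we have $\im Z=O(\theta^3\rho)$, so there this quantity has modulus at least $P^{\kappa_1-1}$. The path has length at most $C_0\log P$. If $\kappa_1$ is a large enough absolute constant, \eqref{landau} shows that the quantity cannot vanish along the path. Using both signs, we conclude that
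$$
|\im z|\le2\theta\rho,\qquad|\im Z|\le2\theta\rho\qquad\text{on }\mathcal A .
$$

\medskip
\emph{Step 5: the end at $e$ crosses this piece.} Since $F$ is meromorphic at $e$, on that cylinder we have $(z,Z)=i\xi v+b$, with $v\in\R^2$ and $b$ holomorphic also at $e$. Here $v\ne0$, because $(A(e),B(e))\ne0$. By Step 4, $v$ and $\im b$ are $O(\theta\rho)$. So $b=b_0+O(\theta\rho)$ on $E$ with $b_0\in\R^2$. Put $\hat v=v/|v|$. The parameter $u=i|v|\xi$ ranges over the upper half plane, and
$$
(z,Z)=u\hat v+b_0+O(\theta\rho)\quad\text{on }E\setminus\{e\} .
$$
Subtract this from \eqref{affine}, writing $w=e^\tau$. On the bidisc
$$
|w-\rho(\hat v_2+i\hat v_1)|<\rho/2,\qquad|u-i\rho|<\rho/2
$$
the difference is within $O(\theta\rho)$ of the affine map $(w,u)\mapsto(w,iw)-u\hat v-b_0$. Its linear part has entries of modulus at most $1$ and determinant of modulus $1$, and its value at the center lies in $\R^2$. For small $\theta$, degree theory shows that the image of the difference contains a ball of radius $\rho/100$ about a point of $\R^2$.

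In the coordinates $(z,Z)$, the lattice $\Z^2$ consists of the points
$$
\big(j_1/N,\,(j_2-\tilde\lambda j_1)/\tilde T\big),\qquad j_1,j_2\in\Z .
$$
As $N,\tilde T\to\infty$, it eventually meets this ball. So a point of $\omega(\Sigma')$ and a point of $E$ have the same image under $F$. They lie in different cylinders, which contradicts injectivity and proves the claim.
\end{proof}

\begin{prop}\label{slow}
Let $(\eta_n,\varphi_n)$ be admissible on $M_{r_n}$, where $r_n\to\infty$, $|D_n|\to\infty$ and
\begin{equation}\label{dominated}
\sup_{M_{r_n}}|\alpha_n|=o(|D_n|/r_n).
\end{equation}
Then there are $\gamma,\kappa>0$ such that the following hold along a subsequence.
\begin{enumerate}[label=(\alph*)]
\item There are admissible maps on $M_{\gamma r_n}$ of size at most $r_n^\kappa$.
\item There are admissible maps $(\eta_n,\varphi_n')$ on $M_{\gamma r_n}$ such that $\varphi_n'$ has size at most $|D_n|r_n^\kappa$.
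\end{enumerate}
\end{prop}

\begin{proof}
Put $N=|D_n|$, $P=r_n$ and $z_0=\eta_n/N$. We may assume that $D_n/N\to D_\infty\ne0$, and we write $\psi=\psi_{D_\infty}$. Choose $p_-\in S$ with $D_\infty(p_-)<0$. All but finitely many gradient lines of $\im\psi$ issuing from $p_-$ avoid $S$ and the critical points until they end at a point $p_+$ with $D_\infty(p_+)>0$. Fix such a line. Adding constants, we may assume that $\psi=1/2$ at one of its points outside the cylinders, and that $z_0\to\psi$ locally uniformly. The inverse of $\psi$ then continues along the whole line $\re z=1/2$.

On the cylinder at $p\in S$ we have, for $t\le r_n$,
\begin{equation}\label{ends}
dz_0/d\xi=iD_n(p)/(2\pi N)+O(e^{-t})+o(1/r_n).
\end{equation}
So at $p_\pm$ the function $z_0$ is univalent in $\xi$ on a strip $\{t_1<t<r_n\}$. Its image contains a strip $\{y_0<\pm\im z<\gamma_1r_n\}$, where $t_1,y_0$ and $\gamma_1\le1$ are fixed. Between these two strips we use the convergence to $\psi$. Thus $z_0$ has an inverse $\sigma_0$ on $H_1$, for $L=\gamma_1r_n$ and a small fixed $c$.

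Let $\Omega$ be the interior of $M_{2\gamma r_n}$ with the disc $\{t\ge1\}$ at $e$ removed, and let $K=\overline{M_{\gamma r_n}\setminus E}$. For small $\gamma$ we have $|\im z_0|\le0.3L$ on $\Omega$. Since $|S|\ge3$, comparison with the hyperbolic metric of $R\setminus S$ gives $ds\ge C^{-1}|d\xi|/(t+3)$ on the cylinders. The reverse inequality holds on $K$, with another constant. Together with \eqref{ends}, this gives the conditions of Definition \ref{scaffold} with $C_0$ independent of $n$.

It remains to bound the twist of a carried map, with parameters $(N',a,\delta)$ say. For a large fixed $y$, the map $\sigma_0$ takes the same value at $\frac12+iy$ and at $\frac12+iy+D_n(p_+)/N$. The segment between these points lies in $H_{1/2}$ together with its $1$--neighborhood. As $\chi$ is close to the identity, there are nearby points $w_1/N'$ and $w_2/N'$ with $\sigma(w_1)=\sigma(w_2)$. Then $W=w_2-w_1$ is a positive integer, and by Lemma \ref{key} the function $\Delta_W$ is an integer constant on $\{|w-w_1|<N'/2\}$. For $j\le J_0$ it follows that
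$$
\int_0^W\Delta_j(w_1+x)\,dx=\int_0^j\Delta_W(w_1+x)\,dx\in\R .
$$
So $\im\Delta_j$ vanishes somewhere on $[w_1,w_2]$. Now \eqref{landau}, applied on $N'H_{0.6}$, bounds $\im\Delta_j(w_0)$ independently of $n$. Proposition \ref{euclid} gives (a) and (b).
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: descent.} Start from an admissible map on $M_r$ with $r$ large, and apply Proposition \ref{fast} for as long as alternative (i) fails. Let $s_0,s_1,\dots$ be the successive sizes, so that $s_{j+1}\le\sqrt{s_j}$. The $j$--th step decreases the radius by at most $\min\{C,\,Cr s_{j+1}^{-1/\kappa}\}$. While the radius exceeds $r/2$, a further step occurs only if the current size is at least $e^{r/6}$. So the losses in all steps but the latest add up to $O(re^{-r/(6\kappa)})$, and the radius never drops below $r-C-1$. The process therefore stops with alternative (i). Letting $r\to\infty$, we obtain admissible maps $F_n$ on domains $M_{r_n}$, with $r_n\to\infty$, which satisfy \eqref{dominated}.

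\medskip
\emph{Step 2: bounding the divisor.} We claim that this sequence can be chosen with $D_n$ bounded. By Lemma \ref{decay}, maps on $M_{r_n}$ whose size is polynomially bounded in $r_n$ satisfy \eqref{dominated} on $M_{r_n/2}$. If $|D_n|\to\infty$, Proposition \ref{slow}(a) replaces our sequence by one of polynomial size. If the new divisors are again unbounded, Proposition \ref{slow}(b) makes the sizes of both components polynomial. By Cramer's rule, the matrix in $GL_2(\Z)$ which takes their divisors to $(A,B)$ has polynomially bounded entries. Applying it, we get maps of polynomial size with $D_n=A$. This proves the claim.

Pass to a subsequence and replace $\varphi_n$ by $\pm\varphi_n+j_n\eta_n$ for suitable integers $j_n$. We may then assume that the divisors of $(\eta_n,\varphi_n)$ form a fixed basis $(D,D')$, and that $\alpha_n\to0$ locally uniformly. The periods of $d\psi_D$ are limits of integers. So $x=e^{2\pi i\psi_D}$ is a meromorphic function on $R$ with divisor $D$. After adding constants, $x_n=e^{2\pi i\eta_n}$ converges to $x$ on $R\setminus S$. Put $y_n=e^{2\pi i\varphi_n}$.

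\medskip
\emph{Step 3: the second divisor.} Let $\mathcal Z\subset\mathbb P^1$ be a finite set containing $x(S)$ and the critical values of $x$. Let $X=R\setminus x^{-1}(\mathcal Z)$, and let $\Gamma=\{(q,q')\in X^2:x(q)=x(q')\}$. The components of $\Gamma$ are finitely punctured compact Riemann surfaces. On any compact subset of $X$ and for large $n$, there are injective holomorphic maps $\pi_n$ tending to the identity with $x_n\circ\pi_n=x$. By injectivity of $F_n$, the function
$$
d_n(q,q')=\varphi_n(\pi_n(q))-\varphi_n(\pi_n(q'))
$$
omits $\Z$ on $\Gamma$ off the diagonal. Let $T_n$ be $1$ plus the maximum of $|\im d_n|$ over one fixed fiber. By \eqref{landau}, the functions $\im d_n/T_n$ are locally bounded.

Suppose that $T_n\to\infty$ along a subsequence. A limit $u$ of $\im d_n/T_n$ is harmonic, is not identically zero, and locally satisfies $|du|\le C|u|$. On each component of $\Gamma$ it therefore has one sign, and so is constant. But $u(q,q')=\bar u(q)-\bar u(q')$, where $\bar u(q)$ is the mean of $u(q,\cdot)$ over the fiber. The function $\bar u$ is locally constant on the connected surface $X$, so $u=0$. This contradiction shows that $T_n$ is bounded.

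A subsequence of $e^{2\pi id_n}$ thus converges to a function $\varrho\colon\Gamma\to\C^*$. On each component, $\varrho$ omits $1$ or is constant, so by Picard's theorem it is meromorphic at the punctures. Choose a meromorphic function $b$ on $R$ such that
$$
\Theta(q):=\sum_{x(q')=x(q)}b(q')\varrho(q',q)
$$
is not identically zero; it suffices to prescribe $b$ on one fiber. Then $\Theta$ is meromorphic on $R$. Enlarge $\mathcal Z$ so that $b$ and $\Theta$ have no zeros or poles on $X$. With $\beta_n(w)=\sum_{x(q')=w}b(q')y_n(\pi_n(q'))$ we have
\begin{equation}\label{hilbert}
(\beta_n\circ x)/(y_n\circ\pi_n)\to\Theta\quad\text{locally uniformly on }X .
\end{equation}
For large $n$, the function $\beta_n$ is zero free outside small discs around $\mathcal Z$. Its winding divisor $D''$ has degree zero, and so is principal on $\mathbb P^1$. Comparing winding numbers in \eqref{hilbert} gives $D'=x^*D''-\operatorname{div}\Theta$. Hence $D'$ is the divisor of a meromorphic function $y$ such that $y\Theta$ is a rational function of $x$. Therefore $A$ and $B$ are principal. Moreover, \eqref{hilbert} shows that $\varrho(q,q')=y(q)/y(q')$.

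\medskip
\emph{Step 4: double points.} Our pair $(x,y)$ differs from the one in the theorem by an automorphism of $(\C^*)^2$, so it has the same double points. Suppose that $(q_1,q_2)$ is an isolated one. Choose small disjoint discs $U_1\ni q_1$ and $U_2\ni q_2$. For $w$ in a small closed disc about $x(q_1)$, put
$$
\Pi_n(w)=\prod\big(y_n(q)/y_n(q')-1\big),
$$
where $q\in U_1$ and $q'\in U_2$ run over the solutions of $x_n=w$, with multiplicities. These functions are holomorphic and zero free. On the boundary circle, and hence on the disc, they converge to the corresponding product for $(x,y)$. That product vanishes at the center but not identically, which contradicts Hurwitz's theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{genus}]
Apply Theorem \ref{main} to $A=A_0-ap$ and $B=B_0-bp$, with $e$ in the support of $A_0$. Then $a$ and $b$ belong to the Weierstrass semigroup of $p$. If they are coprime, this semigroup has at most $(a-1)(b-1)/2$ gaps.
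\end{proof}

\begin{proof}[Proof of Corollary \ref{bordered}]
Part (i) is the case $a=b=1$ of Corollary \ref{genus}.

For (ii), take holomorphic functions $f_1,f_2$ on $R\setminus\{p\}$ with zero divisors $e_1,e_2$, and let
$$
\widetilde M=\{(q,u_1,u_2)\in M\times\C^2:\ u_1^2=f_1(q),\ u_2^2=f_2(q)\},
$$
with the group acting by changes of sign. Suppose that $(\Phi_1,\Phi_2)$ is an equivariant embedding. The linear action is faithful, so in suitable coordinates it consists of all changes of sign. The involution $u_j\mapsto-u_j$ has two fixed points, so it does not act as $-\mathrm{Id}$. We may thus assume that it changes the sign of $\Phi_j$ only. By injectivity, $\Phi_j$ vanishes exactly at its fixed points. The other component is even there, so these zeros are simple. Then $(\Phi_1^2,\Phi_2^2)$ descends to a map on $M$ which is excluded by (i).

For the last assertion, view $\overline M$ as a regular neighborhood of a finite graph with $e_1,e_2$ among its vertices. By general position there are functions $g_1,g_2$, holomorphic near the vertices and smooth on the edges, such that $(f_1e^{g_1},f_2e^{g_2})$ embeds the union of the graph and small discs about the vertices. By Mergelyan's theorem in the $\mathcal C^1$ norm (see \cite{FFW}), we may take $g_1,g_2$ holomorphic near this set. The map then embeds a thin regular neighborhood of the graph. This neighborhood is diffeomorphic to $\overline M$ by a map fixing $e_1$ and $e_2$, which gives the required complex structure. Taking square roots of the components gives the equivariant embedding.
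\end{proof}

\begin{rk}
The meromorphic end in Theorem \ref{main} cannot be replaced by a hole. Let $(\eta,\varphi)$ be any holomorphic map from a neighborhood of a smoothly bounded compact domain in $\C$ into $\C^2/\Z^2$. For large $N$, the homotopic map $q\mapsto(\eta(q)+Nq,\ \varphi(q)+iNq)$ is injective on that domain, since its imaginary part already is. Steps 3--5 in the proof of Proposition \ref{fast} exclude exactly this behavior.
\end{rk}

\end{document}
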